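# Denotational semantics for irrelevant clock quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a presheaf model of guarded dependent type theory in which every type is clock irrelevant and there is a single cumulative hierarchy of universes, closed under all later modalities and under clock quantification. Earlier presheaf models either index their universes by clocks or give up clock irrelevance. Our clock quantifier is an intersection in the style of Sterling and Harper, whose denotational semantics was left open by Bizjak and Møgelberg. The other type formers keep their usual presheaf meaning, and every small family of presheaves has a code.

The clock-indexed universes of GDTT become definable, and they satisfy all their rules except one equation, which holds up to isomorphism. We show that this equation is inconsistent with intersection. We also show that the usual realisability treatment of the later modalities is incompatible with the logic of the presheaf category.

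## 1 Introduction

Recursive definitions of infinite objects in type theory must be productive. Guarded recursion (Nakano 2000) enforces this through types. In the version of Atkey and McBride (2013), each clock $\kappa$ has a modality $\blacktriangleright^\kappa$, a map $\mathsf{next}^\kappa:A\to\blacktriangleright^\kappa A$ and a fixed point operator of type $(\blacktriangleright^\kappa A\to A)\to A$. Clocks can be quantified, and under the quantifier the modality can be removed by a map $\mathsf{force}:(\forall\kappa.\blacktriangleright^\kappa A)\to\forall\kappa.A$.

Coinductive types then become definable. If $S^\kappa=A\times\blacktriangleright^\kappa S^\kappa$, then $\forall\kappa.S^\kappa$ is the type of streams over $A$. The encoding relies on *clock irrelevance*: $\forall\kappa.A\cong A$ when $\kappa$ does not occur in $A$.

### 1.1 Clock irrelevance and universes

If $\forall\kappa$ is an ordinary product, clock irrelevance rules out a universe closed under all the modalities. The map $\kappa\mapsto\blacktriangleright^\kappa A$ would be constant. An element of $\blacktriangleright^\kappa A$ would then give one of $\forall\kappa'.\blacktriangleright^{\kappa'}A$, hence one of $A$, and a fixed point would inhabit $A$.

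Guarded Dependent Type Theory, GDTT (Bizjak et al. 2016), therefore has a separate universe $U_\Delta$ for each finite set $\Delta$ of clocks. Bizjak and Møgelberg (2020), cited below as [BM], model this theory in a presheaf category $\mathrm{Set}^{\mathbb T}$.

Sterling and Harper (2018) avoid the indexing by distinguishing the product over clocks from an *intersection*, whose elements may not depend on the clock. Their model interprets types as partial equivalence relations on programs. [BM, §1.4] leaves open how to give this connective a denotational semantics.

### 1.2 A model with a single hierarchy of universes

We solve this problem for a theory $\mathsf{GDTT}^\cap$, defined in Section 2. It is an extensional type theory with a type of clocks, guarded recursion, delayed substitutions, and an irrelevant quantifier $\forall$ over arbitrary types.

**Theorem 1.1.** *Let $\rho$ be a limit ordinal and $\mathbb T$ the category of time objects with times below $\rho$. Assuming the Grothendieck universes of Section 3, $\mathsf{GDTT}^\cap$ has a sound interpretation in $\mathrm{Set}^{\mathbb T}$ with the following properties.*

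1. *The universes $U_0:U_1:\cdots$ are closed types. They are cumulative, and closed under $\Pi$, $\Sigma$, $\mathsf{Id}$, $\forall$ and $\blacktriangleright^\kappa$ for every clock $\kappa$.*
2. *The equality $\forall\kappa.A=A$ holds for every type $A$ not containing $\kappa$, including the universes. Moreover, two terms of the same type are equal whenever they agree after erasing irrelevant abstractions, irrelevant applications, and the clocks on $\mathsf{next}$ and $\mathsf{fix}$.*
3. *Up to natural isomorphism, $\Pi$, $\Sigma$, $\mathsf{Id}$, $\blacktriangleright$ and the base types have their usual presheaf interpretations. Every family of size level $i$, over any presheaf, is isomorphic to one with a code in $U_i$. Any global element of the interpretation of a closed type can soundly be added as a constant.*

By the third property, irrelevance places no computability or continuity restriction on ordinary types. For example, all small sets and functions are available, and so is the subobject classifier.

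The idea is to represent each element by a *trace*, which records its behaviour. Traces of elements of different types can be tested for *consistency*, and within one type consistency is equality. The type $\forall\kappa.A$ consists of the families whose members are pairwise consistent. Consistency of elements delayed on two different clocks is tested only after both clocks have ticked.

### 1.3 Related work

The following table compares the closest models.

| Model | Types are | All types clock irrelevant | Universes free of clock indices |
|---|---|---|---|
| [BM]; Mannaa et al. (2020); Møgelberg (2026) | presheaves | yes | no |
| Kristensen et al. (2022) | cubical presheaves | no | yes |
| Sterling and Harper (2018) | relations on programs | yes | yes |
| This paper | presheaves | yes | yes |

The time objects and the semantics of $\blacktriangleright$ and of delayed substitutions come from [BM], and ordinal times from Møgelberg (2026). The use of two clock quantifiers and the exclusion of the empty set of clocks are due to Sterling and Harper.

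Our syntax for $\forall$ follows the annotated form, due to Barras and Bernardo (2008), of Miquel's implicit calculus (2001). The idea of describing a type by pairwise inconsistent points of a large coherence space comes from Miquel's model of intersection types (2000). The additions here are a space of this kind that varies over time objects, and its treatment of delays on different clocks.

Nuyts et al. (2017) and Nuyts and Devriese (2018) give presheaf models of parametric and irrelevant quantifiers, with applications to sizes rather than clocks. Laarakker et al. (2026) give a realisability model of size quantifiers that are parametric on small types.

We do not treat the ticks of Clocked Type Theory. Unlike Sterling and Harper, we keep $\mathsf{next}$ and $\mathsf{force}$ in erased terms, and we leave open whether they too can be erased while retaining property 3. Proposition 8.3 shows that the usual way of erasing them fails.

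### 1.4 Overview

Section 2 gives the syntax and Section 3 recalls the presheaf category. Sections 4 and 5 construct the semantic types and universes, and Section 6 proves Theorem 1.1. Section 7 treats coinductive types. Section 8 recovers the universes of GDTT and proves the two impossibility results.

## 2 A type theory with irrelevant quantification

Types are terms of a universe. The terms are

$$
\begin{aligned}
t,u,k,A,B::={}&x\mid c\mid U_i\mid\Pi(x{:}A).B\mid\Sigma(x{:}A).B\mid\forall(x{:}A).B\mid\mathsf{Id}_A(t,u)\mid\blacktriangleright^k\xi.A\\
\mid{}&\lambda(x{:}A).t\mid t\,u\mid\langle t,u\rangle\mid\pi_1t\mid\pi_2t\mid\mathsf{refl}\mid\Lambda(x{:}A).t\mid t[u]_B\mid\mathsf{next}^k\xi.t .
\end{aligned}
$$

Here $c$ ranges over constants. A *delayed substitution* $\xi=[x_1\leftarrow t_1,\dots,x_n\leftarrow t_n]$ binds the $x_j$ in the body only. We omit empty delayed substitutions and evident annotations.

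The *erasure* $|t|$ is defined by

$$
|\Lambda(x{:}A).t|=|t[u]_B|=|t|,\qquad|\lambda(x{:}A).t|=\lambda x.|t|,\qquad|\mathsf{next}^k\xi.t|=\mathsf{next}\,|\xi|.|t|,
$$

and commutes with all other formers. In particular, it keeps the clock in $\blacktriangleright^k$. **We admit $\Lambda(x{:}A).t$ as a term only if $x$ is not free in $|t|$.** This condition is stable under substitution. It excludes $\Lambda\kappa.\blacktriangleright^\kappa A$, although $\lambda\kappa.\blacktriangleright^\kappa A$ is allowed.

We assume the usual rules of extensional type theory: the structural, congruence and conversion rules, cumulative universes $U_i:U_{i+1}$ closed under $\Pi$, $\Sigma$ and $\mathsf{Id}$, the $\beta$- and $\eta$-laws, equality reflection, and $p=\mathsf{refl}$ for identity proofs $p$. Every equation has the typings of its constituents and of its two sides as premises.

**Irrelevant quantification.**

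$$
\frac{\Gamma\vdash A:U_i\quad\Gamma,x{:}A\vdash B:U_i}{\Gamma\vdash\forall(x{:}A).B:U_i}\qquad
\frac{\Gamma\vdash\forall(x{:}A).B:U_i\quad\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\Lambda(x{:}A).t:\forall(x{:}A).B}
$$

$$
\frac{\Gamma\vdash t:\forall(x{:}A).B\quad\Gamma\vdash u:A}{\Gamma\vdash t[u]_{B[u/x]}:B[u/x]}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:A\quad|t|=|u|}{\Gamma\vdash t=u:A}\ (\text{erasure})
$$

Erasures are compared up to renaming of bound variables. The $\beta$- and $\eta$-laws for $\forall$ are instances of the erasure rule, and so is the clock irrelevance axiom of [BM].

**Delayed substitutions.** The rules are those of [BM, Figures 2 and 3], with clocks now being terms of type $\mathsf{Clk}$:

$$
\frac{\Gamma\vdash k:\mathsf{Clk}}{[\,]:\Gamma\rightsquigarrow^k\cdot}\qquad
\frac{\xi:\Gamma\rightsquigarrow^k\Gamma'\quad\Gamma,\Gamma'\vdash A:U_i\quad\Gamma\vdash t:\blacktriangleright^k\xi.A}{\xi[x\leftarrow t]:\Gamma\rightsquigarrow^k\Gamma',x{:}A}
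$$

$$
\frac{\xi:\Gamma\rightsquigarrow^k\Gamma'\quad\Gamma,\Gamma'\vdash A:U_i}{\Gamma\vdash\blacktriangleright^k\xi.A:U_i}\qquad
\frac{\xi:\Gamma\rightsquigarrow^k\Gamma'\quad\Gamma,\Gamma'\vdash t:A}{\Gamma\vdash\mathsf{next}^k\xi.t:\blacktriangleright^k\xi.A}
$$

Unused bindings may be dropped and independent bindings exchanged. Writing $Q$ for either $\blacktriangleright^k$ or $\mathsf{next}^k$, the other equations are:

- (D1) $Q\,\xi[x\leftarrow\mathsf{next}^k\xi.t].s=Q\,\xi.s[t/x]$.
- (D2) $Q\,\xi.Q\,\xi'.s=Q\,\xi'.Q\,\xi.s$, when both $\xi$ and $\xi'$ have source $\Gamma$.
- (D3) $\mathsf{next}^k\xi[x\leftarrow t].x=t$.
- (D4) $\mathsf{Id}_{\blacktriangleright^k\xi.A}(\mathsf{next}^k\xi.t,\mathsf{next}^k\xi.u)=\blacktriangleright^k\xi.\mathsf{Id}_A(t,u)$.

**Constants.** There are types $\mathsf{Clk},\mathsf N,\mathsf{Bool}:U_0$, and we write $\forall\kappa$ for $\forall(\kappa{:}\mathsf{Clk})$. The types $\mathsf N$ and $\mathsf{Bool}$ have their usual constructors, eliminators and computation rules, with the motive of each eliminator bound by $\forall$. At each level there are also constants

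$$
\mathsf{fix}:\forall\kappa.\forall(X{:}U_i).(\blacktriangleright^\kappa X\to X)\to X,\qquad
\mathsf{force}:\forall(X{:}\mathsf{Clk}\to U_i).(\forall\kappa.\blacktriangleright^\kappa X\kappa)\to\forall\kappa.X\kappa .
$$

Writing $\mathsf{fix}^k$ for $\mathsf{fix}[k][A]$, we require $\mathsf{fix}^kf=f(\mathsf{next}^k(\mathsf{fix}^kf))$. We also require $\mathsf{force}[X]$ to be a two-sided inverse of $\mathsf{delay}=\lambda x.\Lambda\kappa.\mathsf{next}^\kappa(x[\kappa])$.

**Type equalities.**

- (E1) $\forall\kappa.A=A$, if $\kappa$ is not free in $A$.
- (E2) $\forall(x{:}A).\Sigma(y{:}B).B'=\Sigma(z:\forall(x{:}A).B).\forall(x{:}A).B'[z[x]/y]$.
- (E3) $\forall(x{:}A).\Pi(y{:}B).B'=\Pi(y{:}B).\forall(x{:}A).B'$, if $x$ is not free in $B$.

## 3 A presheaf model

We work in ZFC with Grothendieck universes $\mathcal V_0\in\mathcal V_1\in\cdots$, all belonging to a further universe $\mathcal V$. We assume $\rho\in\mathcal V_0$. A set is *small* if it lies in $\mathcal V$, and of *level $i$* if it lies in $\mathcal V_i$.

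A *time object* is a pair $w=(E,\delta)$, where $E\subseteq\mathbb N$ is finite and nonempty and $\delta:E\to\rho$. We call $\delta(\kappa)$ the *time* of $\kappa$. A morphism $\sigma:(E,\delta)\to(E',\delta')$ is a function $E\to E'$ with $\delta'\sigma\le\delta$. These form the category $\mathbb T$. For $\rho=\omega$ it is the category of [BM] without its empty object.

Presheaves are covariant, and we write $\sigma x$ for the restriction of $x$ along $\sigma$. The presheaf of clocks is $C(E,\delta)=E$. We use the internal language of $\mathrm{Set}^{\mathbb T}$, so implications and universal quantifiers at $w$ range over all restrictions out of $w$. A family $A$ at $w$ has a fibre $A_\sigma$ for each morphism $\sigma$ out of $w$, and a function $f$ between families has components $f_\sigma$.

For $\kappa\in C(w)$, let $R_\kappa$ be the set of morphisms $\sigma$ out of $w$ such that the time of $\sigma\kappa$ is strictly less than that of $\kappa$. This set is closed under postcomposition, and $\sigma\in R_{\tau\kappa}$ implies $\sigma\tau\in R_\kappa$.

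An element of $\blacktriangleright^\kappa A$ at $w$ is a family $(a_\sigma\in A_\sigma)_{\sigma\in R_\kappa}$ that is *compatible*, meaning $\theta a_\sigma=a_{\theta\sigma}$. Restriction is given by $(\tau a)_\sigma=a_{\sigma\tau}$, and $\mathrm{next}(a)=(\sigma a)_\sigma$. Equivalently, $\blacktriangleright^\kappa A$ is the limit of $A$ over all smaller times of $\kappa$.

For $\rho=\omega$, the next lemma is [BM, Lemmas 3.3 and 3.5].

**Lemma 3.1.**
1. *For every $g:\blacktriangleright^\kappa A\to A$ there is a unique $a$ with $a=g(\mathrm{next}\,a)$.*
2. *Composition with $\mathrm{next}$ is a bijection $\prod_{\kappa\in C}A\kappa\to\prod_{\kappa\in C}\blacktriangleright^\kappa A\kappa$.*

*Proof.* (1) We show by induction on the time of $\tau\kappa$ that $g_\tau\circ\mathrm{next}$ has exactly one fixed point $a_\tau$. Restrictions of fixed points are fixed points. Hence $u=(a_{\sigma\tau})_{\sigma\in R_{\tau\kappa}}$ is compatible, and the only candidate is $a=g_\tau(u)$. For $\sigma\in R_{\tau\kappa}$ we have $\sigma u=\mathrm{next}(a_{\sigma\tau})$, so $\sigma a=a_{\sigma\tau}$. Thus $\mathrm{next}\,a=u$, and $a$ is a fixed point.

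(2) Let $h$ belong to the right side at $w$, and take $\tau:w\to w'$ and $\kappa\in C(w')$. Let $\iota$ extend $w'$ by a fresh clock $\kappa'$ of greater time than $\kappa$, which is possible because $\rho$ is a limit. Let $r$ be the retraction of $\iota$ with $r\kappa'=\kappa$. Then $r\in R_{\kappa'}$, and we put

$$f_\tau(\kappa)=h_{\iota\tau}(\kappa')_r .$$

This is independent of the choices, by naturality of $h$ along maps that rename $\kappa'$ or lower its time. It is natural, because each $\theta:w'\to w''$ extends to a map fixing $\kappa'$ and commuting with the retractions. For $\theta\in R_\kappa$,

$$h_\tau(\kappa)_\theta=h_{\iota\tau}(\kappa')_{\theta r}=\theta f_\tau(\kappa),$$

so $h=\mathrm{next}\circ f$. If $h=\mathrm{next}\circ f'$, the defining formula returns $f'$. ∎

## 4 Modelling irrelevance using consistency

### 4.1 Tokens and traces

We define tokens and traces by simultaneous induction. A *trace* at $w$ is a small set of pairs $(\sigma,x)$, where $\sigma$ is a morphism out of $w$ and $x$ is a token. A *token* has one of the forms

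$$\mathsf{atom}(s),\qquad\mathsf{fun}(u,x),\qquad\mathsf{wait}(\sigma,x),$$

where $s$ is a small set, $u$ a trace, $x$ a token and $\sigma$ a morphism.

Two symmetric relations are defined by recursion on rank. Traces are *consistent*, written $u\approx v$, if there are no $(\sigma,x)\in u$ and $(\sigma,y)\in v$ with $x\mathrel\#y$. Tokens *conflict*, written $x\mathrel\#y$, exactly in the following cases:

$$
\begin{aligned}
\mathsf{atom}(s)&\mathrel\#\mathsf{atom}(s')&&\text{if }s\ne s',\\
\mathsf{fun}(u,x)&\mathrel\#\mathsf{fun}(v,y)&&\text{if }u\approx v\text{ and }x\mathrel\#y,\\
\mathsf{wait}(\sigma,x)&\mathrel\#\mathsf{wait}(\sigma,y)&&\text{if }x\mathrel\#y.
\end{aligned}
$$

Traces form a presheaf $D$, with $\sigma u=\{(\tau,x)\mid(\tau\sigma,x)\in u\}$. Restriction preserves consistency and inclusion. We write $\sqsubseteq$ for inclusion and $\bot$ for the empty trace. Clearly $\bot\approx v$ for every $v$, and $u\sqsubseteq u'\approx v$ implies $u\approx v$.

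The *label* of $u$ is $\ell(u)=\{x\mid(\mathrm{id},x)\in u\}$. Suppose we assign a small set of tokens $g(a)$ to each element $a$ of a presheaf $X$, with no naturality condition. There is then a unique natural map $X\to D$ with these labels, namely $a\mapsto\{(\sigma,x)\mid x\in g(\sigma a)\}$. We use this to define five natural operations:

$$
\begin{aligned}
\ell(\mathrm{at}\,a)&=\{\mathsf{atom}(a)\},\\
\ell(\textstyle\bigsqcup S)&=\textstyle\bigcup_{u\in S_{\mathrm{id}}}\ell(u),\\
\ell(\mathrm{step}(a,u))&=\{\mathsf{fun}(a,x)\mid x\in\ell(u)\},\\
\ell(\mathrm{app}(u,a))&=\{x\mid\mathsf{fun}(a,x)\in\ell(u)\},\\
\ell(\mathrm{del}^\kappa u)&=\{\mathsf{wait}(\sigma,x)\mid\sigma\in R_\kappa,\ x\in\ell(u_\sigma)\}.
\end{aligned}
$$

In the first line, $a$ belongs to any presheaf whose elements are small. In the second, $S$ is a small internal subset of $D$, that is, a small family of sets of traces $(S_\sigma)_\sigma$ closed under restriction. The trace $\bigsqcup S$ is its least upper bound. In the last line, $u\in\blacktriangleright^\kappa D$.

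For small $A\subseteq D$ and $f:A\to D$, put

$$\mathrm{lam}\,f=\bigsqcup_{a\in A}\mathrm{step}(a,fa),\qquad\langle u,v\rangle=\mathrm{step}(\mathrm{at}\,1,u)\sqcup\mathrm{step}(\mathrm{at}\,2,v),$$

where $1$ and $2$ are elements of the constant presheaf $\mathbb N$.

**Lemma 4.1.** *The following hold at every time object.*
1. *$\mathrm{at}\,a\approx\mathrm{at}\,b$ iff $a=b$, for $a,b$ in the same presheaf.*
2. *$\bigsqcup S\approx v$ iff $u\approx v$ for all $u\in S$.*
3. *For $f:A\to D$ and $g:B\to D$, we have $\mathrm{lam}\,f\approx\mathrm{lam}\,g$ iff $a\approx b$ implies $fa\approx gb$ for all $a\in A$ and $b\in B$. Pairs are consistent iff their respective components are.*
4. *$\mathrm{app}(\mathrm{lam}\,f,a)=fa$ for $a\in A$. If $u\approx v$ and $a\approx b$, then $\mathrm{app}(u,a)\approx\mathrm{app}(v,b)$.*
5. *Pairing and $\mathrm{lam}$ preserve pointwise suprema.*
6. *$\mathrm{del}^\kappa$ is injective and sends the constant family $\bot$ to $\bot$. Moreover,*
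$$\mathrm{del}^\kappa u\approx\mathrm{del}^\mu v\iff u_\sigma\approx v_\sigma\text{ for all }\sigma\in R_\kappa\cap R_\mu .$$

*Proof.* Write $u\frown v$ if no token of $\ell(u)$ conflicts with a token of $\ell(v)$. Then $u\approx v$ iff $\sigma u\frown\sigma v$ for all $\sigma$. Consequently:

$(*)$ If a collection of pairs of traces is closed under restriction, then all its pairs satisfy $\approx$ iff all satisfy $\frown$.

Part (1) is immediate. The left side of (2) says that $u\frown\sigma v$ for all $\sigma$ and $u\in S_\sigma$, so $(*)$ applies.

Next, $\mathrm{step}(a,u)\approx\mathrm{step}(b,v)$ says that $\sigma u\frown\sigma v$ whenever $\sigma a\approx\sigma b$. By $(*)$, this is the internal implication $a\approx b\Rightarrow u\approx v$. Together with (1) and (2), this gives (3).

The equations in (4) and (5) compare natural operations with the same labels. For the rest of (4), a conflict $x\mathrel\#y$ between the two applications at $\sigma$ gives a conflict $\mathsf{fun}(\sigma a,x)\mathrel\#\mathsf{fun}(\sigma b,y)$ between $u$ and $v$.

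For (6), the label of $\mathrm{del}^\kappa u$ determines every $\ell(\tau u_\sigma)=\ell(u_{\tau\sigma})$, and hence $u$. It is empty when all $u_\sigma$ are. The restrictions of $\mathrm{del}^\kappa u$ and $\mathrm{del}^\mu v$ along $\tau$ satisfy $\frown$ iff $u_{\sigma\tau}\frown v_{\sigma\tau}$ for all $\sigma\in R_{\tau\kappa}\cap R_{\tau\mu}$. Each such $\sigma\tau$ lies in $R_\kappa\cap R_\mu$, so the case $\tau=\mathrm{id}$ implies all others. Now apply $(*)$. ∎

### 4.2 Types

**Definition 4.2.** A *type* is a small internal subset $A\subseteq D$ such that $a\approx b\iff a=b$ for all $a,b\in A$. Types form a presheaf $T$, and those of level $i$ form a subpresheaf $T_i$. A function $f$ into $D$ is *coherent* if $fa\approx fb$ for all $a,b$ in its domain.

For $A\in T$, $B:A\to T$ and $a,b\in A$, define

$$
\begin{aligned}
\Pi(A,B)&=\{\mathrm{lam}\,f\mid f\in\textstyle\prod_{a\in A}Ba\},\\
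\Sigma(A,B)&=\{\langle a,u\rangle\mid a\in A,\ u\in Ba\},\\
\mathrm{Id}_A(a,b)&=\{\bot\mid a=b\},\\
\forall(A,B)&=\{\textstyle\bigsqcup_a fa\mid f\in\prod_{a\in A}Ba\text{ coherent}\}.
\end{aligned}
$$

For $A\in\blacktriangleright^\kappa T$, define

$$L^\kappa(A)=\{\mathrm{del}^\kappa u\mid u\in\blacktriangleright^\kappa D,\ u_\sigma\in A_\sigma\text{ for all }\sigma\in R_\kappa\}.$$

The fibre of $L^\kappa(A)$ at $\tau$ is given by the same formula for $\tau\kappa$ and $\tau A$. All five operations commute strictly with restriction.

**Proposition 4.3.** *These five sets are types, of level $i$ if their arguments are. The maps $\mathrm{lam}$, $\langle-,-\rangle$ and $\mathrm{del}^\kappa$ identify $\Pi$, $\Sigma$ and $L^\kappa$ with the usual dependent product, dependent sum and later modality. If $f\in\prod_aBa$ is coherent, then $fa$ is the unique element of $Ba$ below $\bigsqcup f$.*

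*Proof.* The size claims follow from $\mathbb T\in\mathcal V_0$ and the closure properties of Grothendieck universes. The case of $\mathrm{Id}$ is clear.

Since $A$ and the $Ba$ are types, Lemma 4.1(3) gives

$$\mathrm{lam}\,f\approx\mathrm{lam}\,g\iff\forall a.\,fa\approx ga\iff f=g .$$

This shows both that $\mathrm{lam}$ is injective on $\prod_aBa$ and that its image is a type. The same argument applies to pairs, and to $\mathrm{del}^\kappa$ by Lemma 4.1(6) with $\mu=\kappa$.

Let $f,g$ be coherent. Then $\bigsqcup f\approx\bigsqcup g$ iff $fa\approx gb$ for all $a,b$. This holds if $f=g$, and taking $a=b$ shows that it implies $f=g$. So $\forall(A,B)$ is a type. Finally, any two elements of $Ba$ below the self-consistent trace $\bigsqcup f$ are consistent, hence equal. ∎

Thus $\forall(A,B)$ is isomorphic to a subobject of the dependent product. It is also an intersection in the following sense. Say that a self-consistent trace *realises* each trace below it. Then two traces realise a common element of $\forall(A,B)$ iff, for every $a$, they realise a common element of $Ba$.

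## 5 Universes

Write $\ulcorner A\urcorner=\mathrm{at}\,A$ for $A\in T$, and put $\mathbf U_i=\{\ulcorner A\urcorner\mid A\in T_i\}$. The base types are the images under $\mathrm{at}$ of $C$ and of the constant presheaves $\mathbb N$ and $2$.

**Proposition 5.1.** *$\mathbf U_i$ is a global element of $T_{i+1}$, and $\mathbf U_i\subseteq\mathbf U_{i+1}$. For every presheaf $\Gamma$ and every family $F$ over $\Gamma$ with fibres in $\mathcal V_i$, there is a map $A:\Gamma\to T_i$ with $F(\gamma)\cong A(\gamma)$ naturally in $\gamma$.*

*Proof.* The first statement follows from Lemma 4.1(1) and $T_i(w)\subseteq\mathcal V_i$. For the second, map the total presheaf of $F$ to $D$ by giving $(\gamma,a)$ the label $\{\mathsf{atom}(a)\}$. Two elements of the same fibre have consistent images iff they are equal. Take $A(\gamma)$ to be the internal image of $F(\gamma)$. ∎

The universes of [BM] classify families only under invariance conditions on both $\Gamma$ and $F$ [BM, Lemma 7.3]. No such conditions are needed here, although codes are not unique.

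The map $\kappa\mapsto\ulcorner L^\kappa(\mathrm{next}\,A)\urcorner$ responsible for the problem in Section 1.1 does exist in the model. It is in general not coherent, and so gives no element of $\forall\kappa.U_i$.

We can now interpret the constants. Call a family of functions $\phi_p:A_p\to B_p$ *uniform* if

$$a\approx a'\ \Longrightarrow\ \phi_p(a)\approx\phi_{p'}(a')$$

for all parameters $p,p'$ and all $a\in A_p$, $a'\in A_{p'}$. By Lemma 4.1(2) and (3), $\bigsqcup_p\mathrm{lam}\,\phi_p$ then belongs to the type obtained by binding the parameters with $\forall$. Its instance at $p$ is $\mathrm{lam}\,\phi_p$.

**Lemma 5.2.** *The fixed point operators, the inverses of $\mathsf{delay}$, and the eliminators of $\mathsf N$ and $\mathsf{Bool}$ exist and are uniform.*

*Proof.* Abbreviate $\mathrm{del}^\kappa(\mathrm{next}\,a)$ to $n^\kappa a$.

*Fixed points.* They exist by Lemma 3.1(1). Suppose $a=g(n^\kappa a)$ and $a'=g'(n^\mu a')$, where $\mathrm{lam}\,g\approx\mathrm{lam}\,g'$. We prove $\tau a\approx\tau a'$ by induction on the time of $\tau\kappa$. The induction hypothesis gives $\sigma\tau a\approx\sigma\tau a'$ for all $\sigma\in R_{\tau\kappa}$. Hence $n^{\tau\kappa}(\tau a)\approx n^{\tau\mu}(\tau a')$ by Lemma 4.1(6). Applying $g$ and $g'$ gives the claim.

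*Force.* For functions $f,g:C\to D$ we claim that

$$(\forall\kappa,\mu.\ f\kappa\approx g\mu)\iff(\forall\kappa,\mu.\ n^\kappa(f\kappa)\approx n^\mu(g\mu)).\tag{1}$$

The forward direction follows from Lemma 4.1(6). For the converse, take $\kappa,\mu\in C(w)$ and extend $w$ by two fresh clocks $\kappa',\mu'$ of greater times. The retraction sending them to $\kappa,\mu$ lies in $R_{\kappa'}\cap R_{\mu'}$. Lemma 4.1(6) at this retraction gives $f\kappa\approx g\mu$.

Taking $f=g$ in (1) shows that the bijection of Lemma 3.1(2) restricts to coherent sections. So $\mathsf{delay}$ is invertible. For general $f,g$, (1) says that the inverses are uniform.

*Eliminators.* Consistent numerals are equal. Given consistent base cases and consistent step functions, the results of recursion are consistent by induction on the numeral, using Lemma 4.1(4). The case of $\mathsf{Bool}$ is the same without the induction. ∎

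## 6 Interpreting syntax

We use the method of partial interpretation (see Hofmann 1997). An environment $\eta$ at $w$ assigns an element of $D(w)$ to each variable. For each term $t$ we define a natural map $\eta\mapsto[\![t]\!]\eta\in D$ on a subpresheaf of environments.

A term $A$ *denotes the type* $\mathbf A$ at $\eta$ if $[\![A]\!]\eta=\ulcorner\mathbf A\urcorner$. In the table, $\mathbf A$ and $\mathbf B$ are the types denoted by $A$ and $B$, and under a binder $\mathbf Ba$ is the type denoted by $B$ at $\eta[x\mapsto a]$.

For a clock term $k$ and $\xi=[x_j\leftarrow t_j]_j$, we require $[\![k]\!]\eta=\mathrm{at}\,\kappa$ for some $\kappa\in C(w)$, and $[\![t_j]\!]\eta=\mathrm{del}^\kappa u^j$ for some $u^j$. These data are unique, and we put

$$\eta_\sigma=(\sigma\eta)[x_j\mapsto u^j_\sigma]_j\qquad(\sigma\in R_\kappa).$$

| Term | Value at $\eta$ |
|---|---|
| $x$; $U_i$; $\mathsf{refl}$ | $\eta x$; $\ulcorner\mathbf U_i\urcorner$; $\bot$ |
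| $\Pi(x{:}A).B$, and likewise $\Sigma$, $\forall$ | $\ulcorner\Pi(\mathbf A,\mathbf B)\urcorner$ |
| $\mathsf{Id}_A(t,u)$ | $\ulcorner\mathrm{Id}_{\mathbf A}([\![t]\!]\eta,[\![u]\!]\eta)\urcorner$ |
| $\blacktriangleright^k\xi.A$ | $\ulcorner L^\kappa((\mathbf A_\sigma)_\sigma)\urcorner$, where $A$ denotes $\mathbf A_\sigma$ at $\eta_\sigma$ |
| $\lambda(x{:}A).t$ | $\mathrm{lam}(a\in\mathbf A\mapsto[\![t]\!]\eta[x\mapsto a])$ |
| $t\,u$; $\pi_jt$ | $\mathrm{app}([\![t]\!]\eta,[\![u]\!]\eta)$; $\mathrm{app}([\![t]\!]\eta,\mathrm{at}\,j)$ |
| $\langle t,u\rangle$ | $\langle[\![t]\!]\eta,[\![u]\!]\eta\rangle$ |
| $\mathsf{next}^k\xi.t$ | $\mathrm{del}^\kappa(([\![t]\!]\eta_\sigma)_\sigma)$ |
| $\Lambda(x{:}A).t$ | $\bigsqcup_{a\in\mathbf A}[\![t]\!]\eta[x\mapsto a]$ |
| $t[u]_B$ | the unique $b\in\mathbf B$ with $b\sqsubseteq[\![t]\!]\eta$ |

A value is defined when everything in its clause is defined and of the required kind. These conditions are read internally, and so are stable under restriction. The base types denote those of Section 5, the constructors have their evident values, and the other constants are given by Lemma 5.2. Each constant denotes a global element of a type and is therefore self-consistent.

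A structural induction, using naturality under binders, shows that $[\![t]\!]\eta$ depends only on the free variables of $t$. It also shows that whenever $[\![u]\!]\eta$ is defined,

$$[\![t[u/x]]\!]\eta=[\![t]\!]\eta[x\mapsto[\![u]\!]\eta],\tag{2}$$

with one side defined iff the other is.

The next lemma is the key to soundness. It compares terms that may have different types.

**Lemma 6.1.** *Suppose $|t|=|t'|$, and $\eta x\approx\eta'x$ for every $x$ free in $|t|$. If $[\![t]\!]\eta$ and $[\![t']\!]\eta'$ are defined, they are consistent.*

*Proof.* We use induction on the sum of the sizes of $t$ and $t'$, for all time objects at once.

Suppose $t=\Lambda(x{:}A).s$. Since $x$ is not free in $|s|$, induction gives $[\![s]\!]\eta[x\mapsto a]\approx[\![t']\!]\eta'$ for every $a$, and Lemma 4.1(2) applies. If $t=s[u]_B$, then $[\![t]\!]\eta\sqsubseteq[\![s]\!]\eta\approx[\![t']\!]\eta'$. The cases where $t'$ has one of these forms are symmetric. Otherwise $t$ and $t'$ have the same outermost former.

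- Variables are covered by the hypothesis. The values of constants, $U_i$ and $\mathsf{refl}$ are self-consistent.
- Pairs, projections and applications follow from induction and Lemma 4.1(3) and (4).
- For $\lambda$, consistent arguments extend $\eta,\eta'$ to environments satisfying the hypothesis for the bodies. Apply induction and Lemma 4.1(3).
- For $\mathsf{next}$, let the clocks be $\kappa$ and $\mu$. By induction, corresponding entries of the delayed substitutions have consistent values. By Lemma 4.1(6), $\eta_\sigma$ and $\eta'_\sigma$ satisfy the hypothesis for the bodies whenever $\sigma\in R_\kappa\cap R_\mu$. Apply induction, and then Lemma 4.1(6) in the other direction.
- For $\Pi$, $\Sigma$ and $\forall$, the codes of the domains are consistent by induction, so the domains are the same type $\mathbf A$. Every $a\in\mathbf A$ is self-consistent, so the same argument gives $\mathbf Ba=\mathbf B'a$. The two values are thus the same code.
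- For $\mathsf{Id}$, the underlying types are equal. Corresponding endpoints are consistent elements of that type, hence equal.
- For $\blacktriangleright$, the clock survives erasure, so the two clocks are equal by induction. As for $\mathsf{next}$, we get $\ulcorner\mathbf A_\sigma\urcorner\approx\ulcorner\mathbf A'_\sigma\urcorner$ for all $\sigma\in R_\kappa$. Hence $\mathbf A_\sigma=\mathbf A'_\sigma$, and the two values are the same code. ∎

Write $\eta\models\Gamma$ if, for each $x:A$ in $\Gamma$, the term $A$ denotes a type containing $\eta x$.

**Theorem 6.2 (Soundness).** *Let $\eta\models\Gamma$.*
1. *If $\Gamma\vdash t:A$, then $[\![t]\!]\eta$ is defined and $A$ denotes a type containing it.*
2. *If $\Gamma\vdash t=u:A$, then (1) holds for both terms and $[\![t]\!]\eta=[\![u]\!]\eta$.*
3. *If $\xi:\Gamma\rightsquigarrow^k\Gamma'$, then the $\eta_\sigma$ are defined and satisfy $\Gamma,\Gamma'$.*

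*Proof.* We use induction on derivations. The structural, congruence and conversion rules follow from compositionality and (2). The formation and universe rules follow from Propositions 4.3 and 5.1. The remaining rules for $\Pi$, $\Sigma$ and $\mathsf{Id}$ follow from the definitions of these types, Lemma 4.1(4) and (2). The rules for constants follow from Lemma 5.2.

*Irrelevant quantification.* In the introduction rule, $a\mapsto[\![t]\!]\eta[x\mapsto a]$ is a section of $\mathbf B$ by induction. The values of $\eta$ on $\Gamma$ are self-consistent and $x$ is not free in $|t|$, so Lemma 6.1 with $t'=t$ shows that this section is coherent.

In the elimination rule, $[\![t]\!]\eta=\bigsqcup f$ for a coherent section $f$. By Proposition 4.3 and (2), the value of $t[u]$ is defined and equals $f([\![u]\!]\eta)$.

In the erasure rule, Lemma 6.1 shows that the two values are consistent. They belong to the same type, so they are equal.

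*Delayed substitutions.* The typing rules restate the definition of $L^\kappa$. Dropping or exchanging bindings does not change $\eta_\sigma$ on the variables of the body.

In (D1), the extra binding assigns $[\![t]\!]\eta_\sigma$ to $x$, so (2) applies. In (D2), let $\vec u$ and $\vec v$ be the families bound by $\xi$ and $\xi'$. By compatibility, both sides evaluate the body at

$$(\theta\sigma\eta)[\vec x\mapsto\vec u_{\theta\sigma},\ \vec y\mapsto\vec v_{\theta\sigma}]\qquad(\sigma\in R_\kappa,\ \theta\in R_{\sigma\kappa}).$$

In (D3), both sides have the value $\mathrm{del}^\kappa u$, where $u$ is the family bound to $x$. In (D4), Lemma 4.1(6) shows that both sides denote

$$\{\bot\mid[\![t]\!]\eta_\sigma=[\![u]\!]\eta_\sigma\text{ for all }\sigma\in R_\kappa\}.$$

*Type equalities.* For (E1), a coherent function from $C$ into a single type takes equal values at any two clocks. Every time object has a clock, so the supremum of the function is its unique value. Conversely, every element arises from a constant function.

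For (E2), the family $a\mapsto\langle fa,ga\rangle$ is coherent iff $f$ and $g$ are. Its supremum is $\langle\bigsqcup f,\bigsqcup g\rangle$. When $z$ has the value $\bigsqcup f$ and $x$ the value $a$, the term $z[x]$ has the value $fa$. So both sides have the same elements.

For (E3), the family $a\mapsto\mathrm{lam}\,h(a,-)$ is coherent iff every $h(-,b)$ is, because consistency on $\mathbf B$ is equality. Its supremum is $\mathrm{lam}(b\mapsto\bigsqcup_ah(a,b))$. Every element of the right side has this form, since a coherent section is determined by its supremum. ∎

*Proof of Theorem 1.1.* Properties 1 and 2 are rules of the theory, so they hold by Theorem 6.2. Property 3 follows from Propositions 4.3 and 5.1, except for its last sentence. For that, observe that Lemma 6.1 requires only self-consistency of constants, which holds for every element of a type. ∎

In particular the theory is consistent, since $\mathsf{Id}_{\mathsf N}(0,1)$ denotes the empty type.

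## 7 Coinductive types

We check that the restriction on $\Lambda$ does not obstruct the encoding of coinductive types. A *functor* is a term $F:U_i\to U_i$ with an action of type $\forall(X,Y{:}U_i).(X\to Y)\to FX\to FY$ satisfying the functor laws. It *commutes with clock quantification* if

$$\mathsf{can}=\lambda e.\Lambda\kappa.F(\lambda x.x[\kappa])\,e\ :\ F(\forall\kappa.X\kappa)\to\forall\kappa.F(X\kappa)$$

is invertible for all $X$. Such functors are closed under composition. For a polynomial functor $FX=\Sigma(a{:}A).(B\,a\to X)$, equations (E1)–(E3) and erasure show that $\mathsf{can}$ is the identity. Here $A$ is arbitrary, and may be $\mathsf{Clk}$ or a universe.

The following argument is that of Atkey and McBride (2013) and Møgelberg (2014).

**Proposition 7.1.** *Suppose $F$ commutes with clock quantification, and let $M^\kappa=\mathsf{fix}^\kappa(\lambda X.F(\blacktriangleright^\kappa[Y\leftarrow X].Y))$. Then $M=\forall\kappa.M^\kappa$ carries a final $F$-coalgebra.*

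*Proof.* We have $M^\kappa=F(\blacktriangleright^\kappa M^\kappa)$, so $j=\mathsf{can}\circ F(\mathsf{delay}):FM\to M$ is invertible. Given $c:Z\to FZ$ and $h:Z\to M$, put

$$h^\kappa=\lambda z.(h\,z)[\kappa],\qquad\Phi=\lambda r.\,F(\lambda z.\mathsf{next}^\kappa[g\leftarrow r].g\,z)\circ c .$$

By functoriality and (D1), $h=j\circ Fh\circ c$ iff $h^\kappa=\Phi(\mathsf{next}^\kappa h^\kappa)$ for all $\kappa$.

Guarded fixed points are unique: for two of them, $a$ and $b$, (D4) gives a map $\blacktriangleright^\kappa\mathsf{Id}(a,b)\to\mathsf{Id}(a,b)$, to which we apply $\mathsf{fix}$. So the unique coalgebra map into $(M,j^{-1})$ is $\lambda z.\Lambda\kappa.\mathsf{fix}^\kappa\Phi\,z$. This is a term because $\kappa$ occurs only in erased positions. ∎

Møgelberg (2026) uses larger ordinals to treat functors such as finite powersets. These are also available with our universes. Let $G$ be an endofunctor of small sets that maps each $\mathcal V_i$ to itself and satisfies:

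- (a) $G$ preserves pullbacks along injections, and hence injections.
- (b) Each element of $GX$ lies in $GS$ for some $S\subseteq X$ with $|S|<\operatorname{cf}\rho$.
- (c) $G$ preserves limits of $\rho^{\mathrm{op}}$-chains.

Finite powersets and finitely supported distributions qualify when $\operatorname{cf}\rho>\omega$. For (c), the sizes of the supports in a compatible family are nondecreasing and therefore eventually constant. From then on, the maps between supports are bijections.

For a relation $Q$, let $\overline GQ$ relate the two projections of each element of $GQ$. Add tokens $\mathsf{op}(S,e)$, where $S$ is a small set of traces and $e\in GS$. Declare that $\mathsf{op}(S,e)$ and $\mathsf{op}(S',e')$ conflict unless $\overline G({\approx}\cap(S\times S'))$ relates $e$ to $e'$. The recursion remains well founded, and the proofs of Sections 4–6 are unchanged.

**Proposition 7.2.** *In this model, the pointwise action of $G$ defines a functor on each $U_i$ that commutes with clock quantification. The inverses of $\mathsf{can}$ are uniform.*

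*Proof.* For a type $A$, give $e\in G(A_{\mathrm{id}})$ the label $\{\mathsf{op}(A_{\mathrm{id}},e)\}$. Restriction preserves $\overline G(\approx)$, so the resulting traces are consistent iff the elements are related by $\overline G(\approx)$. Since $\overline G$ sends diagonals to diagonals, we obtain a type isomorphic to $GA$. The action on maps is uniform by functoriality of $G$.

Fix $A,A':C\to T_i$ at $w$, and let $P,P'$ be their sets of sections. Define $f\mathrel Qg$ to mean $\forall\kappa,\mu.\ f\kappa\approx g\mu$. We claim that if $e\in GP$ and $e'\in GP'$ have consistent evaluations at all pairs of clocks, then $e\mathrel{\overline GQ}e'$.

Let $w_\alpha$ extend $w$ by two fresh clocks $\kappa',\mu'$ of time $\alpha$. Every morphism out of $w$ with two chosen clocks in its codomain factors through $w_\alpha$ for all large $\alpha$. Choose subsets $S,S'$ for $e,e'$ by (b). As they have size below $\operatorname{cf}\rho$, there is a single $\alpha$ such that, at $w_\alpha$:

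- evaluation at $\kappa'$ is injective on $S$, and evaluation at $\mu'$ is injective on $S'$;
- for $f\in S$ and $g\in S'$, the condition $f\kappa'\approx g\mu'$ implies $f\mathrel Qg$.

Take a witness that the evaluations of $e$ and $e'$ at $\kappa'$ and $\mu'$ are related by $\overline G(\approx)$. Applying (a) to each projection places it in $G(Q\cap(S\times S'))$. Its projections are $e$ and $e'$ because $G$ preserves injections. This proves the claim.

By the same factorisation with one clock, $P$ is the limit over $\alpha<\rho$ of $A$ at a fresh clock of time $\alpha$. Hence (c) identifies $GP$ with the sections of $G\circ A$. For $A=A'$, the relation $Q$ is the diagonal on the coherent sections of $A$. The claim therefore shows that every coherent section of $G\circ A$ comes from a unique element of $G(\forall\kappa.A\kappa)$. Thus $\mathsf{can}$ is bijective. For general $A,A'$, choosing $S,S'$ among the coherent sections shows that the inverses are uniform. ∎

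For example, the model has a final coalgebra for finitely branching transition systems labelled by elements of $U_0$.

## 8 Recovering the universes $U_\Delta$

We translate GDTT, as given in [BM, Figures 1–5] with type annotations, into $\mathsf{GDTT}^\cap$. Types become elements of $U_1$, and clock variables become variables of type $\mathsf{Clk}$. Fixed points are translated using $\mathsf{fix}$, and $\mathsf{prev}\,\kappa.t$ becomes $\mathsf{force}[\lambda\kappa.A](\Lambda\kappa.t)$. Apart from the universes, the other formers are translated by their namesakes.

For a list of clocks $\Delta$, define a type $S_\Delta$ and an element $s_\Delta:S_\Delta$ by

$$
\begin{aligned}
S_\emptyset&=\mathsf{Id}_{\mathsf N}(0,0),&S_{\Delta,\kappa}&=S_\Delta\times\Sigma(c{:}\mathsf{Clk}).\mathsf{Id}(c,\kappa),\\
s_\emptyset&=\mathsf{refl},&s_{\Delta,\kappa}&=\langle s_\Delta,\langle\kappa,\mathsf{refl}\rangle\rangle .
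\end{aligned}
$$

A variable $z:S_\Delta$ supplies copies of the clocks in $\Delta$ that can be used in unerased positions. Write $z_\kappa$ for the copy of $\kappa$, and $z|_\Theta:S_\Theta$ for the tuple of entries indexed by $\Theta\subseteq\Delta$. We let terms record which list positions witness these side conditions, so that the translation commutes with substitution. Put

$$
\begin{aligned}
U_\Delta&=S_\Delta\to U_0,&\mathrm{El}_\Delta(A)&=A\,s_\Delta,\\
\mathsf{in}_{\Delta,\Delta'}(A)&=\lambda z.A\,(z|_\Delta),&\overline\Pi(x{:}A).B&=\lambda z.\Pi(x:A\,z).B\,z,\\
\overline\forall\kappa.A&=\lambda z.\forall\kappa.A\,\langle z,\langle\kappa,\mathsf{refl}\rangle\rangle,\quad&\overline\blacktriangleright^\kappa A&=\lambda z.\blacktriangleright^{z_\kappa}[x\leftarrow A].x\,z,
\end{aligned}
$$

and treat $\overline\Sigma$ like $\overline\Pi$.

**Theorem 8.1.** *The translation validates every rule of GDTT except $U_\Delta=U_{\Delta'}$ for different lists with the same elements. For such lists, $\mathsf{in}_{\Delta,\Delta'}$ and $\mathsf{in}_{\Delta',\Delta}$ are mutually inverse.*

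*Proof.* By induction on terms, no clock variable is free in the erasure of a translated term. Indeed, free clocks occur only in annotations, in arguments of irrelevant applications, and on $\mathsf{next}$. Hence every clock abstraction of GDTT is allowed. The rules of [BM, Figures 1–3] are then instances of the rules in Section 2. In particular, the two laws for $\mathsf{prev}$ follow because $\mathsf{force}$ inverts $\mathsf{delay}$.

By reflection and the $\eta$-laws, every $z:S_\Delta$ equals $s_\Delta$. So the displayed codes are well typed, and $A=\lambda z.\mathrm{El}_\Delta(A)$ for all $A:U_\Delta$. In particular, $\mathrm{El}_\Delta$ is injective.

The equations that decode $\mathsf{in}$, $\overline\Pi$, $\overline\Sigma$ and $\overline\forall$ hold by $\beta$-reduction. For the later modality, adding unused bindings, exchanging them and applying (D1) gives

$$\mathrm{El}_\Delta(\overline\blacktriangleright^\kappa(\mathsf{next}^\kappa\xi.A))=\blacktriangleright^\kappa\xi[x\leftarrow\mathsf{next}^\kappa\xi.A].x\,s_\Delta=\blacktriangleright^\kappa\xi.\mathrm{El}_\Delta(A).$$

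The remaining equations, and the final claim, compare two codes with equal decodings. They follow from injectivity of $\mathrm{El}$. ∎

### 8.1 Two equations that cannot be added

The exception in Theorem 8.1 is forced by a single instance of the erasure rule.

**Proposition 8.2.** *Extend GDTT, including $U_{\kappa,\kappa'}=U_{\kappa',\kappa}$, by the rule that $t[\kappa][\kappa']=t[\kappa'][\kappa]$ whenever both sides have the same type. Then $\mathrm{El}(X)$ is inhabited in the context $X:U_\emptyset,\ \kappa:\mathsf{clock}$.*

*Proof.* Apply the rule to

$$t=\Lambda\kappa.\Lambda\kappa'.\overline\blacktriangleright^\kappa(\mathsf{next}^\kappa(\mathsf{in}\,X)):\forall\kappa.\forall\kappa'.U_{\kappa,\kappa'} .$$

Decoding gives $\blacktriangleright^\kappa\mathrm{El}(X)=\blacktriangleright^{\kappa'}\mathrm{El}(X)$. Therefore $\mathsf{fix}^\kappa x.(\mathsf{prev}\,\kappa'.x)[\kappa]$ has type $\mathrm{El}(X)$. ∎

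Finally, one might try to prove Theorem 1.1 by replacing the programs of Sterling and Harper with a large domain. In that construction $\mathsf{next}$ is the identity on realisers, and $\blacktriangleright$ only weakens the relation. Since the logical modalities commute, this validates

$$\blacktriangleright^\kappa\blacktriangleright^{\kappa'}\mathsf{Bool}=\blacktriangleright^{\kappa'}\blacktriangleright^\kappa\mathsf{Bool}.\tag{3}$$

We show that (3) is incompatible with property 3 of the theorem.

That property lets us add the subobject classifier $\Omega$ and the map $\mathsf{inh}:U_0\to\Omega$ expressing inhabitation. Put $\|A\|=\mathsf{Id}_\Omega(\mathsf{inh}\,A,\top)$. We may also add constants for two principles valid in every topos: $A$ implies $\|A\|$, and a function $A\to X$ with all values equal factors through $\|A\|$. Write $\mathbf 0=\mathsf{Id}(\mathsf{tt},\mathsf{ff})$.

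**Proposition 8.3.** *In $\mathsf{GDTT}^\cap$ with these constants, equation (3) implies*

$$\blacktriangleright^\kappa\blacktriangleright^\kappa\mathbf 0\to\blacktriangleright^{\kappa'}\blacktriangleright^{\kappa'}\mathbf 0\to\blacktriangleright^\kappa\blacktriangleright^{\kappa'}\mathbf 0 .$$

*This formula is false in $\mathrm{Set}^{\mathbb T}$.*

*Proof.* The formula fails at two distinct clocks of time $1$. To derive it, let $k:\mathsf{Bool}\to\mathsf{Clk}$ send $\mathsf{tt}$ to $\kappa$ and $\mathsf{ff}$ to $\kappa'$, and put

$$A=\Sigma(b{:}\mathsf{Bool}).\blacktriangleright^{kb}\mathbf 0,\qquad X=\forall(c{:}\mathsf{Bool}).\blacktriangleright^{k(\neg c)}\mathsf{Bool},\qquad f=\lambda a.\Lambda c.\mathsf{next}^{k(\neg c)}(\pi_1a).$$

All values of $f:A\to X$ are equal. Indeed, if two arguments have different first components, then both $\blacktriangleright^\kappa\mathbf 0$ and $\blacktriangleright^{\kappa'}\mathbf 0$ hold, and (D4) identifies the results. So $f$ factors through some $e:\|A\|\to X$.

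Assume the two hypotheses of the formula. By (D4) they are identity types, so $\mathsf{refl}$ inhabits them. For $b\in\{\mathsf{tt},\mathsf{ff}\}$, define

$$t_b=\mathsf{next}^{kb}[y\leftarrow\mathsf{refl}].(e\ \mathsf{refl})[b]\ :\ \blacktriangleright^{kb}\blacktriangleright^{k(\neg b)}\mathsf{Bool}.$$

Under the binder we have $\langle b,y\rangle:A$. Hence $\mathsf{refl}:\|A\|$ and $e\ \mathsf{refl}=f\langle b,y\rangle$. So $t_b$ is well typed and equals $\mathsf{next}^{kb}\mathsf{next}^{k(\neg b)}b$.

The two terms $t_b$ have the same erasure, and by (3) the same type. Two uses of the erasure rule give

$$\mathsf{next}^\kappa\mathsf{next}^{\kappa'}\mathsf{tt}=t_{\mathsf{tt}}=t_{\mathsf{ff}}=\mathsf{next}^{\kappa'}\mathsf{next}^\kappa\mathsf{ff}=\mathsf{next}^\kappa\mathsf{next}^{\kappa'}\mathsf{ff}.$$

By (D4), this proves $\blacktriangleright^\kappa\blacktriangleright^{\kappa'}\mathbf 0$. ∎

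Our model avoids (3) because nested $\mathsf{wait}$ tokens record the order of the delays. The two types are isomorphic but are different sets of traces.
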